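\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Lb}{\underline L}

\begin{document}

\title[A short proof of pointwise decay on Kerr spacetimes]
{A short proof of pointwise decay for semilinear wave equations on Kerr spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tohaneanu's pointwise bounds for small solutions of
$\Box_K\phi=\pm\phi^p$, $p\geq 3$, on slowly rotating Kerr backgrounds. Apart from
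local existence, the only input is the linear local energy estimate. Decay is obtained
by commuting the desired weight with the Minkowski fundamental solution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the result}

Let $\Box_K$ be the wave operator of a Kerr metric with $|a|\ll M$, and let $p\geq3$ be
an integer. We study the Cauchy problem
\begin{equation}\label{nlw}
\Box_K\phi=\pm\phi^p,\qquad \phi|_{\tilde t=0}=\phi_0,\qquad
\tilde T\phi|_{\tilde t=0}=\phi_1,
\end{equation}
where $\tilde t$ is a time function which is regular across the horizon and $\tilde T$
is the future unit normal of the initial slice. Tohaneanu \cite{To} showed that compactly
supported data of small size $\varepsilon$ produce a global solution with
\begin{equation}\label{rate}
|\phi|\lesssim\frac{\varepsilon}{\la\tilde t\ra\la\tilde t-\tilde r\ra^{\kappa}},
\qquad \kappa=\min\{2,p-2\},
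\end{equation}
and that this bound persists after applying vector fields. The full statement is
Theorem~\ref{mainthm}. We give a new proof, which starts from the linear local energy
estimate (Theorem~\ref{TT}).

The idea is the following. Local energy decay quickly implies a bound with no decay: a
forward solution is bounded if its source is $O(r^{-9/4})$. We would like to apply this
to $W\phi$, where $W\approx t(t-r)^k$. The source of $W\phi$ decays too slowly in $r$, so
we first subtract a suitable Minkowski wave. The part of this wave generated away from
the light cone is a commutator of $W$ with the flat fundamental solution. Its kernel
\[
\frac{W(t,x)-W(t-|x-y|,y)}{4\pi|x-y|}
\]
is a difference quotient, and therefore gains a power of $t$. As a result, the decay of
$\phi$ improves by $(t-r)^{-1/2}$ at all points at once, including those near the black
hole. At most six such steps lead from bounded energy to \eqref{rate}.

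\subsection{History}

Weighted $L^\infty$ estimates for power nonlinearities on $\R^{1+3}$ go back to John
\cite{Jo}; for the rate $t^{-1}\la t-r\ra^{2-p}$ see Szpak \cite{Sz}. For linear waves on
Kerr, the rate $t^{-1}\la t-r\ra^{-2}$ (Price's law) was derived from local energy decay
by Tataru \cite{Ta} and by Metcalfe, Tataru and Tohaneanu \cite{MTT}. Small data global
existence for \eqref{nlw} was proved in \cite{LMSTW}. After \cite{To}, Looi
\cite{Lo1,Lo2} developed the same type of iteration for other metrics and nonlinearities,
and leading order asymptotics for nonlinear waves were found by Luk and Oh \cite{LO} and
by Looi and Xiong \cite{LX}. Hintz \cite{Hi} has recently used microlocal methods to prove
global existence for $p\geq 3$ and all $|a|<M$, with weaker decay than \eqref{rate}.

The closest arguments to ours are those of \cite{To} and \cite{MTT}. In \cite{To} the
solution is constructed with weighted Strichartz estimates. A first useful decay rate then
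comes from $r^p$ estimates in the style of \cite{DR}. The final iteration alternates
between the flat fundamental solution and the localized estimates of
\cite[Propositions 3.15 and 3.16]{MTT}. We need no Strichartz estimates, no $r^p$
estimates and none of these localized estimates, and we do not assume any pointwise decay
for linear waves. Existence and decay follow from a single continuity argument.

Several of our tools are not new, although we prove them all. The commutation scheme and
the Sobolev inequality in Section~\ref{s:le} follow \cite{MTT}, as does the plan of
improving the rate in steps. Lemma~\ref{john} is an estimate of John's type. The
derivative gain in Lemma~\ref{far} is in the spirit of Klainerman and Sideris \cite{KS}.
Section~\ref{s:boot} is the usual bootstrap of the vector field method \cite{Kl}, with a
Hardy inequality of the kind used by Lindblad \cite{Li}. The simplification comes from
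Lemma~\ref{comm} and its use in Proposition~\ref{step}. These can be viewed as a physical
space analogue of differentiating the resolvent identity in the spectral parameter, as in
\cite{JK}.

One point needs more care than it receives in \cite{To}. There the coefficient of
$\Delta_\omega$ in the perturbation is taken to be $O(r^{-3})$. In Regge--Wheeler
coordinates it is $4Mr^{-3}\log r+O(r^{-3})$; compare \cite{CLSY}. A bound by absolute
values would lose a logarithm in \eqref{rate} when $p\geq4$. Lemma~\ref{far} shows that
there is no such loss.

Section~\ref{s:kerr} states the theorem and the local energy estimate.
Section~\ref{s:setup} puts $\Box_K$ in a normal form, and Section~\ref{s:le} proves the
bound with no decay. Section~\ref{s:flat} contains three estimates for the flat
fundamental solution, which are combined in Section~\ref{s:step} to improve the decay
rate. The nonlinearity enters only in Section~\ref{s:boot}.

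\section{The Kerr metric and local energy norms}\label{s:kerr}

\subsection{The Kerr metric}

Let $(\bar t,\bar r,\theta,\varphi)$ be Boyer--Lindquist coordinates, and set
\[
h^2=\bar r^2+a^2,\qquad \Delta=h^2-2M\bar r,\qquad \rho^2=\bar r^2+a^2\cos^2\theta .
\]
With $\Delta_\omega$ the Laplacian of the unit sphere, the wave operator is given by
\begin{equation}\label{BL}
\rho^2\Box_K=\pa_{\bar r}\Delta\pa_{\bar r}+\Delta_\omega
-\Bigl(\frac{h^4}{\Delta}-a^2\sin^2\theta\Bigr)\pa_{\bar t}^2
-\frac{4Ma\bar r}{\Delta}\pa_{\bar t}\pa_\varphi-\frac{a^2}{\Delta}\pa_\varphi^2 .
\end{equation}
We state the theorem in the coordinates of \cite{To}. Let
\[
r^*=\bar r+2M\log(\bar r-2M),\quad dr_K^*=h^2\Delta^{-1}d\bar r,\quad
\tilde t=\bar t+r_K^*-\mu(\bar r),\quad d\varphi_+=d\varphi+a\Delta^{-1}d\bar r .
\]
The smooth function $\mu$ equals $r^*$ for $\bar r>5M/2$ and makes the level sets of
$\tilde t$ space-like. After a rotation, $\varphi_+-\varphi\to0$ as $\bar r\to\infty$. Let
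$\tilde r$ be a smooth radial coordinate which equals $\bar r$ on a large bounded set and
$r^*$ near infinity. Let $\tilde x\in\R^3$ have polar coordinates
$(\tilde r,\theta,\varphi_+)$. Fix $r_e$ between the two roots of $\Delta$, and put
\[
\M=\{\tilde t\geq0,\ \tilde r\geq r_e\},\qquad \M_T=\M\cap\{\tilde t\leq T\}.
\]
The metric is smooth and stationary on $\M$. Waves exit through the space-like boundary
$\tilde r=r_e$, so no boundary condition is imposed there.

We write $Z$ for any of the translations $\pa$, the rotations $\Omega$ and the scaling
$S=\tilde t\pa_{\tilde t}+\tilde r\pa_{\tilde r}$ of the coordinates
$(\tilde t,\tilde x)$. As in \cite{MTT,To}, these are assigned the orders $1$, $3$ and
$9$. The order $|\alpha|$ of a product $Z^\alpha$ is the sum of the orders of its factors.
We set
\[
f_{\leq j}=(Z^\alpha f)_{|\alpha|\leq j},\qquad |f|_j=\sum_{|\alpha|\leq j}|Z^\alpha f| .
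\]
Commutators lower the order, so the arrangement of the factors does not matter.

\begin{theorem}[Tohaneanu \cite{To}]\label{mainthm}
Let $|a|\ll M$, let $p\geq3$ be an integer, and set $\kappa=\min\{2,p-2\}$. Given
$m\in\mathbb N$ and $R_1>r_e$, there are $N$ and $\varepsilon_0>0$ with the following
property. If $(\phi_0,\phi_1)$ is supported in $\{r_e\leq\bar r\leq R_1\}$ and
\[
\|\phi_0\|_{H^{N+1}}+\|\phi_1\|_{H^N}\leq\varepsilon\leq\varepsilon_0,
\]
then \eqref{nlw} has a global solution on $\M$, and
\begin{equation}\label{mainbd}
|\phi|_m\lesssim\frac{\varepsilon}{\la\tilde t\ra\la\tilde t-\tilde r\ra^{\kappa}} .
\end{equation}
\end{theorem}

Implicit constants may depend on the metric, on $p$ and $R_1$, and on the orders and
exponents involved. They never depend on $T$ or on the size of the solution.

\subsection{Local energy norms}

Let $A_R=\M_T\cap\{R\leq\tilde r\leq2R\}$ for $R=r_e,2r_e,4r_e,\dots$, and define
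\[
\|f\|_{LE^1}=\sup_R\bigl(R^{-1/2}\|\pa f\|_{L^2(A_R)}+R^{-3/2}\|f\|_{L^2(A_R)}\bigr),
\qquad \|f\|_{LE^*}=\sum_RR^{1/2}\|f\|_{L^2(A_R)} .
\]
The next result is the only global fact about $\Box_K$ that we use.

\begin{theorem}[{\cite[Theorems 4.1 and 4.5]{TT}, \cite[Corollary 2.2]{LMSTW}}]\label{TT}
Let $|a|\ll M$ and $j\geq0$. Let $\phi,f,g$ be smooth functions on $\M_T$ which vanish
near $\tilde t=0$ and for large $\tilde r$. If $\Box_K\phi=f+g$, then
\begin{equation}\label{led}
\|\pa\pa^{\leq j}\phi\|_{L^\infty L^2}+\|\pa^{\leq j-1}\phi\|_{LE^1}
\lesssim\|\pa^{\leq j}f\|_{L^1L^2}+\|\pa^{\leq j+1}g\|_{LE^*},
\end{equation}
where the second term on the left is omitted if $j=0$.
\end{theorem}

The norms of \cite{TT} degenerate at the trapped set. In \eqref{led} we give up one
derivative on each side instead, which is weaker. The $L^1L^2$ source is recorded in
\cite{LMSTW}. Both papers take $T=\infty$; finite $T$ follows by causality, after
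extending $f$ and $g$ past $T$ by a higher order reflection and a cutoff.

\section{Setup for pointwise estimates}\label{s:setup}

Let $\cS^\ell$ be the class of smooth, time independent functions $c$ with
$|\pa^ic|\lesssim\tilde r^{\,\ell-i}$ for all $i$. We first adjust the coordinates. Put
$t=\tilde t+t_0$, with a constant $t_0$ chosen below. Near infinity, let $x$ be the point
with polar coordinates $(r,\theta,\varphi)$, where
\begin{equation}\label{newr}
r=r^*+\frac{a^2\sin^2\theta}{2\bar r}.
\end{equation}
The last term is the leading correction from spheroidal to spherical coordinates. Since
$\varphi_+-\varphi\in\cS^{-1}$, we have $x-\tilde x\in\cS^0$. We multiply this difference
by a cutoff which vanishes for $\tilde r\leq R_0$ and equals $1$ for $\tilde r\geq2R_0$.
Its gradient is then $O(R_0^{-1})$. For large $R_0$ we thus obtain global coordinates
$(t,x)$, with $r=|x|$, in which $\M=\{t\geq t_0,\ r\geq r_e\}$.

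The classes $\cS^\ell$ and the norms in \eqref{led} are not affected by this change.
Moreover $r-\tilde r$ is bounded, and each $Z$ differs from its counterpart in the
coordinates $(t,x)$ by an element of $\cS^0\pa$. So it suffices to prove \eqref{mainbd}
for the new vector fields. From now on $Z$, $\Delta_\omega=\sum\Omega^2$ and
$\Box=-\pa_t^2+\Delta_x$ refer to $(t,x)$, and
\[
u=t-r .
\]

Let $\cQ$ be the class of linear combinations of $\pa^2$, $\pa\Omega$, $\pa$, $\Omega$ and
$1$ with coefficients in $\cS^{-3}$. It contains $\cS^{-4}\Omega^2$, because
$\Omega\in\cS^1\pa$.

\begin{lemma}\label{normal}
There are $c_1,c_2\in\cS^0$, with $c_1,c_2\approx1$, such that $P=c_1\Box_Kc_2$ has the
form
\begin{equation}\label{P}
P=\Box+b(r)\Delta_\omega+Q,\qquad b-4Mr^{-3}\log r\in\cS^{-3},\qquad Q\in\cQ .
\end{equation}
In particular $b\in\cS^{-11/4}$ and $|(P-\Box)f|_j\lesssim r^{-11/4}|f|_{j+6}$.
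\end{lemma}

\begin{proof}
For bounded $r$, \eqref{P} holds with any smooth positive $c_1,c_2$. So let $r$ be large.
Set $Y=h^{-2}\Delta\pa_{\bar r}$, $\nu=h^{-4}\Delta$ and $\lambda=1-\nu a^2\sin^2\theta$,
and let $\bar\Omega$ denote the Boyer--Lindquist rotations. By \eqref{BL},
\[
\nu\rho^2h\,\Box_K\,h^{-1}=-\lambda\pa_{\bar t}^2+Y^2+\nu\sum\bar\Omega^2
-\frac{4Ma\bar r}{h^4}\pa_{\bar t}\pa_\varphi-\frac{a^2}{h^4}\pa_\varphi^2-\frac{Y^2h}{h}.
\]
In the new coordinates $\pa_{\bar t}=\pa_t$ and $\pa_\varphi$ is a rotation, so the last
three terms are in $\cQ$. Next, $\bar\Omega\in\Omega+\cS^{-1}\pa_r$ and $\nu\in\cS^{-2}$,
so $\nu\sum\bar\Omega^2\in\nu\Delta_\omega+\cQ$. Finally $Y=(Yr)\pa_r+(Yt)\pa_t$. From
$Yr_K^*=1$, $Yr^*\in1+\cS^{-3}$ and \eqref{newr} we get
\[
Yt\in\cS^{-3},\qquad Yr\in1-\frac{a^2\sin^2\theta}{2\bar r^2}+\cS^{-3},\qquad
(Yr)^2\in\lambda+\cS^{-3}.
\]
Hence $Y^2\in\lambda\pa_r^2+\cQ$. Now divide by $\lambda$ and conjugate by $r$, both of
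which preserve $\cQ$. Since
\begin{equation}\label{polar}
r\,\Box\,r^{-1}=-\pa_t^2+\pa_r^2+r^{-2}\Delta_\omega,
\end{equation}
the choice $c_1=\nu\rho^2h/(\lambda r)$, $c_2=r/h$ gives
$P\in\Box+(\nu/\lambda-r^{-2})\Delta_\omega+\cQ$.

Define $\sigma(r)$ by $r=\sigma+2M\log(\sigma-2M)$. Then $\bar r-\sigma\in\cS^{-1}$, so
$\nu/\lambda\in\sigma^{-2}-2M\sigma^{-3}+\cS^{-4}$. We take
$b=\sigma^{-2}-2M\sigma^{-3}-r^{-2}$. It has the stated expansion because
$\sigma\in r-2M\log r+\cS^0$.
\end{proof}

The principal symbol of $P$ at the covector $d(t-r-r^{-1})$ is $-2r^{-2}+O(r^{-3})$. Thus
$t-r-r^{-1}$ increases along future causal curves as long as $r$ is large. It follows that
$\tilde t-r$ is bounded below on the causal future of $\{\tilde t=0,\ \bar r\leq R_1\}$.
We fix $t_0\geq10r_e$ so large that $u>2$ on this set.

We call a smooth function on $\M_T$, or on $[t_0,t_0+T]\times\R^3$, \emph{admissible} if
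it vanishes near $t=t_0$ and for $u\leq2$. Such functions are extended by zero to $t<t_0$.
All pointwise estimates below are meant on the set where $u\geq2$ and $t\leq t_0+T$.

\section{Local energy decay and a uniform bound}\label{s:le}

We begin by adding rotations and scaling to \eqref{led}.

\begin{proposition}\label{vf}
If $w,f,g$ are admissible, $Pw=f+g$ and $j\geq 1$, then
\begin{equation}\label{ledvf}
\|\pa w_{\leq j}\|_{L^\infty L^2}+\|w_{\leq j-1}\|_{LE^1}
\lesssim\|f_{\leq j}\|_{L^1L^2}+\|g_{\leq j+1}\|_{LE^*}.
\end{equation}
\end{proposition}

\begin{proof}
By Hardy's inequality, \eqref{led} also holds for $P$. From \eqref{P} we have
\[
[P,\Omega]\in\cQ,\qquad PS-(S+2)P\in\cQ+\cS^{-11/4}\Delta_\omega ,
\]
and both classes on the right are preserved by commutation with $\Omega$ and $S$. Let
$\Gamma$ be a product of rotations and scalings of order $\ell\leq j$. Let $\hat\Gamma$ be
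the same product with $S+2$ in place of $S$. Then
\[
P\Gamma w=\hat\Gamma f+\hat\Gamma g+\sum Q'\Gamma'w,\qquad
Q'\in\cS^{-2}\pa^2+\cS^{-2}\pa+\cS^{-11/4},
\]
where each $\Gamma'$ is a product of rotations and scalings of order $\ell'\leq\ell-3$.
Here $\Delta_\omega$ is counted as part of $\Gamma'$: it has order $6$, and appears only
when an $S$, of order $9$, has been removed. By the definition of the norms,
\[
\|\pa^{\leq j-\ell+1}Q'\Gamma'w\|_{LE^*}\lesssim\|\pa^{\leq j-\ell+2}\Gamma'w\|_{LE^1}
\leq\|\pa^{\leq j-\ell'-1}\Gamma'w\|_{LE^1}.
\]
So \eqref{ledvf} follows by induction on $\ell$, applying \eqref{led} to $\Gamma w$ with
$j-\ell$ in place of $j$.
\end{proof}

\begin{lemma}\label{bounded}
If $w$ is admissible and $|Pw|_{j+17}\leq r^{-9/4}$, then $|w|_j\lesssim1$.
\end{lemma}

\begin{proof}
Fix a point with $t=t_1$, $r=r_1$, and decrease $T$ so that $t_1=t_0+T$. By \eqref{ledvf},
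\begin{equation}\label{half}
\|w_{\leq j+15}\|_{LE^1}\lesssim\|r^{-9/4}\|_{LE^*}\lesssim t_1^{1/2}.
\end{equation}
Consider the region parametrized by
\[
t=st_1,\qquad r=r_e+s(yr_1-r_e),\qquad
(s,y,\omega)\in[\tfrac12,1]\times[1,2]\times\mathbb S^2 .
\]
It contains our point. In it $r\geq r_e$, $r\approx r_1$ and
$dt\,dx\approx t_1r_1^3\,ds\,dy\,d\omega$. Also $s\pa_s=S-r_e\pa_r$ and
$\pa_y=sr_1\pa_r$. Apply the embedding $H^1\subset L^\infty$ in $s$ and in $y$, and
$H^2\subset L^\infty$ on the sphere. Since $S\Omega^2$ has order $15$, at our point
\[
|w|_j^2\lesssim\frac1{t_1r_1^3}\int_{\M_T\cap\{r\approx r_1\}}
\bigl(|w|_{j+15}^2+r_1^2|\pa w|_{j+15}^2\bigr)\,dt\,dx
\lesssim t_1^{-1}\|w_{\leq j+15}\|_{LE^1}^2 .
\]
This is bounded by \eqref{half}.
\end{proof}

\section{Estimates for the fundamental solution}\label{s:flat}

For admissible $G$ on $[t_0,t_0+T]\times\R^3$, the unique admissible solution of
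$\Box\psi=G$ is
\[
EG(t,x)=-\frac1{4\pi}\int\frac{G(t-|x-y|,y)}{|x-y|}\,dy .
\]
The operator $E$ commutes with $\pa$ and $\Omega$, and $SE=E(S+2)$. By the triangle
inequality, the points $(s,y)=(t-|x-y|,y)$ in this integral satisfy
\begin{equation}\label{cone}
s-|y|\leq u\leq s+|y|\leq t+r .
\end{equation}

In this section and the next we fix $\kappa\in\{1,2\}$ and a real number $k\leq\kappa$,
and write
\[
W=t^{1-k}(t^2-r^2)^k,\qquad A=t^{-1}u^{\frac12-k},\qquad
H=r^{-1}t^{-1-\kappa}u^{\kappa-k-\frac32}.
\]
Here $A$ is the known decay rate, $W^{-1}$ is the improved one, and $H$ bounds the source.
The weight $W$ is smooth for $u>0$, with $\Omega W=0$, $SW=(1+k)W$ and
$|\pa^iW|\lesssim tu^{k-i}$. Hence
\begin{equation}\label{W}
W\approx tu^k,\qquad |W|_j\lesssim W,\qquad |W^{-1}|_j\lesssim W^{-1},\qquad
|\pa W|_j\lesssim u^{-1}W .
\end{equation}

\begin{lemma}\label{john}
If $G$ is admissible and $|G|_j\leq u^{1/4}H$, then $|EG|_j\lesssim W^{-1}$.
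\end{lemma}

\begin{proof}
After commuting, we may take $j=0$. The kernel of $E$ has one sign, so we can replace $G$
by its radial majorant and use d'Alembert's formula for \eqref{polar}. In the variables
$\xi=s-|y|$ and $\eta=s+|y|\approx s$ this gives
\[
|EG|\lesssim\frac1r\int_2^u\xi^{\kappa-k-\frac54}\,d\xi\int_u^{t+r}\eta^{-1-\kappa}\,d\eta
\lesssim\frac{u^{\kappa-k}\,u^{1-\kappa}}{r}\int_u^{t+r}\eta^{-2}\,d\eta
=\frac{2u^{-k}}{t+r}.\qedhere
\]
\end{proof}

The next lemma is the commutator estimate. It handles sources away from the light cone.

\begin{lemma}\label{comm}
Let $G$ be admissible and supported in $\{r\leq3t/4\}$, with $|G|_j\leq r^{-11/4}A$. Then
\[
\bigl|[W,E]G\bigr|_j=|WEG-E(WG)|_j\lesssim1 .
\]
\end{lemma}

\begin{proof}
We have $Z[W,E]=[ZW,E]+[W,E](Z+c)$, where $c=2$ for $Z=S$ and $c=0$ otherwise. The same
holds with any function in place of $W$. So it suffices to bound
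\[
[W',E]G'(t,x)=-\frac1{4\pi}\int\frac{W'(t,x)-W'(s,y)}{d}\,G'(s,y)\,dy,
\qquad d=|x-y|,\quad s=t-d,
\]
for $W'=Z^\alpha W$ and $G'=Z^\beta G$ with $|\alpha|,|\beta|\leq j$.

On the support of $G'$ we have $|y|\leq3s/4$, so \eqref{cone} gives
$s-|y|\approx s\approx u$. Along the null segment from $(s,y)$ to $(t,x)$, the function
$t-r$ is nondecreasing, so it stays comparable to $u$. By \eqref{W}, $|W'|\lesssim tu^k$
and $|\pa W'|\lesssim tu^{k-1}$ on this segment. Since $t=s+d\lesssim u+d$, we obtain
\[
|W'(t,x)-W'(s,y)|\lesssim tu^k\min\{1,d/u\}\lesssim u^kd .
\]
Therefore
\[
\bigl|[W',E]G'\bigr|\lesssim u^k\int_{|y|\lesssim u}|y|^{-\frac{11}4}u^{-\frac12-k}\,dy
\lesssim u^{-\frac14}.\qedhere
\]
\end{proof}

It remains to treat the perturbation near the light cone. Let $\zeta$ be a smooth function
of $r/t$ which vanishes for $r\leq t/2$ and equals $1$ for $r\geq3t/4$.

\begin{lemma}\label{far}
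If $w$ is admissible, $|w|_{j+27}\leq A$ and $|Pw|_{j+27}\leq H$, then
$\bigl|E\bigl(\zeta(P-\Box)w\bigr)\bigr|_j\lesssim W^{-1}$.
\end{lemma}

\begin{proof}
For $r\geq t/4$ we have, by \eqref{P},
\[
|(P-\Box)w|_{j+9}\lesssim t^{-3}A\log t,\qquad t^{-3}A\approx(u/t)^{2-\kappa}H .
\]
Note that $(u/t)\log^2t\lesssim u^{1/4}$. So if $\kappa=1$, Lemma~\ref{john} applies
directly. Let $\kappa=2$. Then
\begin{equation}\label{boxw}
H\approx t^{-3}A,\qquad |\Box w|_{j+9}\lesssim t^{-3}A\log t\qquad\text{for }r\geq t/4 .
\end{equation}
We must remove the logarithmic term in \eqref{P}. Set
\[
L=\pa_t+\pa_r,\qquad \Lb=\pa_t-\pa_r,\qquad D=r^{-1}Lr=L+r^{-1},\qquad
\gamma=2M\zeta\log r .
\]
From \eqref{polar} we get $[\Box,D]=2r^{-3}\Delta_\omega$, and hence
\begin{equation}\label{log}
4M\zeta r^{-3}\log r\,\Delta_\omega w=\Box(\gamma Dw)-\gamma D\Box w-[\Box,\gamma]Dw .
\end{equation}
We claim that
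\begin{equation}\label{gain}
t|Dw|_{j+9}+t^2|\Lb Dw|_j+t^2|LDw|_j\lesssim A\qquad\text{for }r\geq t/2 .
\end{equation}

To see this, let $B=t\pa_r+r\pa_t$, so that
\begin{equation}\label{SB}
(t+r)L=S+B=2S-u\Lb,\qquad B^2=S^2-(t^2-r^2)\Lb L .
\end{equation}
Let $\psi=rZ^\alpha w$ with $|\alpha|\leq j+9$. For $r\geq t/4$, \eqref{polar} and
\eqref{boxw} give $|\Lb L\psi|\lesssim t^{-1}A$, and so
$|\psi|+|S\psi|+|B^2\psi|\lesssim tA$. The flow of $-B$ for time $\tau$ multiplies $t+r$
by $e^{-\tau}$ and $u$ by $e^\tau$. If it starts in $\{r\geq t/2\}$ and
$0\leq\tau\leq\frac14$, then it remains in $\{r\geq t/4\}$, it decreases $t$, and it
changes $tA$ by a bounded factor. Taylor's formula on this arc bounds the first derivative
of $\psi$ by the suprema of $|\psi|$ and $|B^2\psi|$. Thus $|B\psi|\lesssim tA$ for
$r\geq t/2$, and \eqref{SB} gives $|DZ^\alpha w|=r^{-1}|L\psi|\lesssim t^{-1}A$. Each
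commutator $[Z,D]$ equals $-D$ or lies in $\cS^{-2}\Omega+\cS^{-2}$, so the first bound in
\eqref{gain} follows. The other two follow in turn from
\[
\Lb Dw=r^{-1}Dw+r^{-2}\Delta_\omega w-\Box w,\qquad (t+r)LDw=2SDw-u\Lb Dw .
\]

We return to \eqref{log}. Since $u\approx t$ wherever $\pa\zeta\neq0$, we have
$|\gamma|_j\lesssim\log t$ and $t|\pa\gamma|_j+t^2|\pa^2\gamma|_j\lesssim\log u$. Also
$[\Box,\gamma]=(\Box\gamma)-(L\gamma)\Lb-(\Lb\gamma)L$, and \eqref{SB} shows that
$|Df|_j\lesssim(u/t)|f|_{j+9}$ for any $f$ when $r\geq t/2$. By \eqref{boxw} and
\eqref{gain},
\[
|\gamma D\Box w|_j+\bigl|[\Box,\gamma]Dw\bigr|_j
\lesssim t^{-3}A\Bigl(\frac ut\log^2t+\log u\Bigr)\lesssim u^{1/4}H .
\]
The other terms of $P-\Box$ have coefficients in $\cS^{-3}$. Hence
$\zeta(P-\Box)w=\Box(\gamma Dw)+G$ with $|G|_j\lesssim u^{1/4}H$, and
\[
E\bigl(\zeta(P-\Box)w\bigr)=\gamma Dw+EG .
\]
Here $|\gamma Dw|_j\lesssim t^{-1}A\log t\lesssim W^{-1}$, and Lemma~\ref{john} bounds
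$EG$.
\end{proof}

\section{An improved bound}\label{s:step}

We can now gain half a power of $u$ on all of $\M_T$.

\begin{proposition}\label{step}
Let $\kappa\in\{1,2\}$ and $k\leq\kappa$. If $w$ is admissible and
\[
|w|_{j+50}\leq t^{-1}u^{\frac12-k},\qquad |Pw|_{j+50}\leq r^{-1}t^{-1-\kappa}u^{-\frac32},
\]
then $|w|_j\lesssim t^{-1}u^{-k}$.
\end{proposition}

\begin{proof}
The hypotheses give $|w|_{j+50}\leq A$ and $|Pw|_{j+50}\leq H$. Let $\chi(r)$ be a smooth
cutoff which vanishes for $r\leq2r_e$ and equals $1$ for $r\geq3r_e$. Set
\[
V=\Box\chi-\chi P=[\Box,\chi]-\chi(P-\Box).
\]
Then $|Vw|_{j+23}\lesssim r^{-11/4}A$, and $\zeta V=-\zeta(P-\Box)$ because
$t_0\geq10r_e$. Extending by zero to $r<r_e$, we have
\[
\Box(\chi w)=G_0+G_1,\qquad G_0=(1-\zeta)Vw,\qquad G_1=\chi Pw+\zeta Vw .
\]
We compare $Ww$ with the admissible function
\begin{equation}\label{v}
v=\chi Ww-E(WG_0)=[W,E]G_0+WEG_1 .
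\end{equation}
Lemma~\ref{comm} applies to $G_0$, and Lemmas~\ref{john} and~\ref{far} apply to the two
parts of $G_1$. So the second expression in \eqref{v} gives
\begin{equation}\label{vbd}
|v|_{j+23}\lesssim1 .
\end{equation}
The first expression gives $\Box v=\chi P(Ww)+V(Ww)-(1-\zeta)WVw$. Hence, on $\M_T$,
\[
P(Ww-v)=(1-\chi)WPw+(1-\chi)[P,W]w-[V,W]w-\zeta WVw-(P-\Box)v .
\]

We estimate these five terms in $|\cdot|_{j+17}$. The first is supported in
$\{r\leq3r_e\}$, and it is bounded because $k\leq\kappa$. Since $\Omega W=0$, every term in
the two commutators contains a derivative $\pa W$ or $\pa^2W$. As $u^{-1}WA\lesssim1$,
\eqref{W} shows that the second and third terms are $O(r^{-11/4})$. The fourth is
$O(r^{-11/4}u^{1/2})$ and is supported where $u\leq r$, so it is $O(r^{-9/4})$. The fifth
is $O(r^{-11/4})$ by \eqref{vbd} and Lemma~\ref{normal}. Altogether,
\[
|P(Ww-v)|_{j+17}\lesssim r^{-9/4}.
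\]
Lemma~\ref{bounded} now gives $|Ww-v|_j\lesssim1$. By \eqref{vbd} we get
$|Ww|_j\lesssim1$, and \eqref{W} completes the proof.
\end{proof}

\section{The bootstrap argument}\label{s:boot}

We prove Theorem~\ref{mainthm}. We may assume $m\geq306$, and we take $N=2m$. By
approximation, after increasing $R_1$, we may also assume that the data are smooth. For
small $\varepsilon$, the standard local theory gives a smooth solution on $\M_1$ with
$\|\pa^{\leq N+1}\phi\|_{L^\infty L^2}\lesssim\varepsilon$. It continues for as long as it
remains bounded.

Let $\chi_0(\tilde t)$ be a smooth cutoff which vanishes near $\tilde t=0$ and equals $1$
for $\tilde t\geq1$. Then $w=\chi_0\phi/c_2$ is admissible, by the choice of $t_0$, and
\[
Pw=cw^p+f_0,\qquad c=\pm c_1c_2^p\in\cS^0 .
\]
The error $f_0$ is admissible and supported in a fixed compact subset of $\M_1$. It
satisfies
\[
\|(f_0)_{\leq N}\|_{L^\infty L^2}\lesssim\varepsilon,\qquad |f_0|_{N-2}\lesssim\varepsilon .
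\]

Suppose that the solution exists on $\M_T$ and that, for a small constant $\delta$,
\begin{equation}\label{boot}
|w|_m\leq\delta\,t^{-1}u^{-\kappa}.
\end{equation}
When $Z^\alpha$ with $|\alpha|\leq2m$ is applied to $w^p$, at most one factor receives
order greater than $m$. Since $p-1\geq1+\kappa\geq2$, it follows that
\begin{equation}\label{tame}
|cw^p|_j\lesssim\delta\,t^{-1-\kappa}u^{-2}|w|_j,\qquad j\leq N .
\end{equation}

We first bound the energy $\mathcal E=\|\pa w_{\leq N}\|_{L^\infty L^2}$. For admissible
$f$, integrate $\pa_rf$ from $r$ to $t$ and use the Cauchy--Schwarz inequality. As
$\int_r^ty^{-2}dy=u/(rt)$, this gives
\begin{equation}\label{trace}
\int_{\mathbb S^2}|f(t,r\omega)|^2\,d\omega\leq\frac u{rt}\,\|\pa_rf(t)\|_{L^2}^2 .
\end{equation}
Integrating against $u^{-4}r^2dr$ over $\{u\geq2\}$, we get
$\|u^{-2}f(t)\|_{L^2}\lesssim\|\pa f(t)\|_{L^2}$. Proposition~\ref{vf} and \eqref{tame}
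now yield
\[
\mathcal E\lesssim\varepsilon+\delta\int_{t_0}^{t_0+T}t^{-2}\,
\|u^{-2}w_{\leq N}(t)\|_{L^2}\,dt\lesssim\varepsilon+\delta\mathcal E .
\]
We fix $\delta$ small enough to conclude that $\mathcal E\lesssim\varepsilon$.

By \eqref{trace} and the Sobolev embedding on the sphere,
$|w|_{N-6}\lesssim\varepsilon\,u^{1/2}(rt)^{-1/2}$. We have $r\leq t=r+u\lesssim ru$, so
this bound and \eqref{tame} imply
\[
|w|_{N-6}\lesssim\varepsilon\,t^{-1}u,\qquad
|Pw|_{N-6}\lesssim\varepsilon\,r^{-1}t^{-1-\kappa}u^{-\frac32}.
\]
Up to a factor $C\varepsilon$, these are the hypotheses of Proposition~\ref{step} with
$k=-\frac12$. We apply the proposition successively with
$k=-\frac12,0,\frac12,\dots,\kappa$. There are at most six steps, and $N-6-300\geq m$.
Therefore
\begin{equation}\label{final}
|w|_m\leq C\varepsilon\,t^{-1}u^{-\kappa},
\end{equation}
with $C$ independent of $T$.

If $C\varepsilon_0\leq\delta/2$, then \eqref{final} improves \eqref{boot}. The supremum of
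$tu^\kappa|w|_m$ over $\M_T$ is continuous in $T$ and vanishes for small $T$. So
\eqref{final} holds on the whole interval of existence, and the solution is global.
Finally, $\phi=c_2w$ for $\tilde t\geq1$, and on the support of $\phi$ we have
$t\approx\la\tilde t\ra$ and $u\approx\la\tilde t-\tilde r\ra$. Together with the local
bound on $\M_1$, this proves \eqref{mainbd}. \qed

\end{document}
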